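# Irreducible modules for all subalgebras of the Weyl algebra containing x, and a conjecture of Bell and Smoktunowicz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Lopes and Ondrus studied the irreducible modules of the subalgebras $A_h=k\langle x,h(x)\partial\rangle$ of the Weyl algebra. In characteristic zero we classify the irreducible modules of every noncommutative subalgebra of $k(x)[\partial]$ containing $x$, and of the analogous algebras on any curve. We also prove that the finitely generated algebras in this class are noetherian. This proves a conjecture of Bell and Smoktunowicz.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic zero. Other fields of characteristic zero are treated in Corollary 7. Positive characteristic is not treated.

### Known results

Block [Bl] classified the simple modules of the Weyl algebra $A_1$ and of $U(\mathfrak{sl}_2)$, and treated differential Ore extensions of Dedekind domains. He parametrizes the torsion-free simple modules by simple modules over a principal ideal domain such as $k(x)[\partial]$. We use the word "classification" in the same sense.

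For $A_h$, Benkart, Lopes and Ondrus [BLO] listed the torsion simple modules and showed that the finite-dimensional ones have dimension one. They identified the torsion-free simple modules with the torsion-free simple $A_1$-modules having nonzero $A_h$-socle. Bavula [Ba3] later gave a classification of the simple $A_h$-modules.

The most general results we know cover Ore extensions, generalized Weyl algebras and certain generalized crossed products over Dedekind rings [Ba1, Ba2, BvO1], and differential operators on smooth curves [BvO2]. Explicit descriptions in rank one appear in [GKM]. All these results rely on a special presentation of the algebra.

Bell and Smoktunowicz [BS] embedded every finitely generated non-PI domain of Gelfand–Kirillov dimension less than 3 with a nonzero locally nilpotent derivation into a ring of differential operators on a curve. They showed that these domains have quadratic growth, and conjectured that they are noetherian [BS, §4]. We know of no previous proof. For the full ring of differential operators on a possibly singular curve, noetherianity is a theorem of Smith and Stafford [SS].

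### New results

Let $K$ be a function field in one variable over $k$, and let $B=K[\partial]$, where $\partial$ is a nonzero $k$-derivation of $K$. Call a subalgebra $A\subseteq B$ **admissible** if $R=A\cap K$ has fraction field $K$ and $A\ne R$. Every noncommutative subalgebra of $k(x)[\partial]$ containing $x$ is admissible. "Torsion" always means $R$-torsion.

For a place $p$ of $K$ write $K_p=k((s))$, $\theta=s\,d/ds$ and $B_p=K_p[\theta]\supset B$. Let $q$ be a polynomial without constant term in $s^{-1/r}$, with $r\geq1$ minimal. Put $t=s^{1/r}$ and $\vartheta=r(\theta-q)$, so that $\vartheta t=t(\vartheta+1)$. Each $a\in B_p$ has a unique expansion
$$a=\sum_{j\ge j_0}t^jP_j(\vartheta),\qquad P_j\in k[\vartheta].\tag{1}$$
For $\alpha\in k$, let $E_{q,\alpha}$ be $k((t))$ with the action
$$t^jP(\vartheta)\cdot t^n=P(n+\alpha)\,t^{n+j}.$$
These are the simple $B_p$-modules (see §2). We call their isomorphism classes, for all $p$, **formal types**. A **lattice** in $E_{q,\alpha}$ is a $k$-subspace lying between $t^nk[[t]]$ and $t^{-n}k[[t]]$ for some $n$.

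- The type $E_{q,\alpha}$ is **bounded** if no negative power of $t$ occurs in (1) for any $a\in A$. It suffices to check generators of $A$. In this case $\chi_{q,\alpha}(a)=P_0(\alpha)$ is a character of $A$.
- A type is **exceptional** if it is unbounded and contains an $A$-stable lattice. It then has a largest stable lattice $L^+$ and a smallest one $L^-$, by Lemma 3.

**Theorem A.** *Let $A$ be any admissible algebra.*

1. *The map $V\mapsto\operatorname{Soc}_AV$ is a bijection, on isomorphism classes, from the simple $B$-modules $V$ for which no $V_p=K_p\otimes_KV$ has a bounded composition factor, onto the torsion-free simple $A$-modules.*
2. *The map $E\mapsto E/L^+$ is a bijection from the exceptional types onto the isomorphism classes of infinite-dimensional torsion simple $A$-modules.*
3. *Every simple module of finite dimension greater than one is a composition factor of $L^+/L^-$ for some exceptional type.*
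4. *Suppose $A$ is generated by nonzero elements $a_1,\dots,a_m$. Then every one-dimensional module is a factor as in part 3 or is some $\chi_{q,\alpha}$. Every exceptional type at $p$ is a quotient of some $B_p/B_pa_i$. There are only finitely many finite-dimensional simple modules of dimension greater than one.*

The last assertion replaces the Lie theorem of [BLO]. Section 7 shows that the dimensions involved can be arbitrarily large.

**Theorem B.** *Every finitely generated admissible algebra is left and right noetherian.*

**Theorem C.** *Let $A$ be a finitely generated non-PI domain over $k$ with $\operatorname{GKdim}A<3$ and a nonzero locally nilpotent derivation. Then $A$ is isomorphic to an admissible algebra. Hence Theorem A classifies its simple modules, and the Bell–Smoktunowicz conjecture holds.*

The main new tool is Proposition 2, which says that $A$ is locally open for a finite family of well-chosen valuations. The use of socles and indicial polynomials goes back to Block. The valuations come from the Newton polygon method for differential operators; see [vH], and [Vu] for valuations on $A_1$.

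## 2. Preliminaries

### Localization

Fix $x\in R\setminus k$ and take $\partial=d/dx$. Since $K$ is algebraic over $k(x)$, the ring $k(x)R$ is a field, so it equals $K$. In particular, each nonzero element of $R$ divides, in $R$, a nonzero polynomial in $x$.

Commutation with $x$ lowers a positive order by exactly one. Hence $A$ contains an element
$$y=h\partial+g,\qquad 0\ne h\in k[x],\quad g\in K.$$

If $a\in A$ has order $d$ and $f\in k[x]$, then $(\operatorname{ad}f)^{d+1}a=0$. Therefore
$$f^{n+d}a\in Af^n,\qquad af^{n+d}\in f^nA\qquad(n\geq0).\tag{2}$$
So multiplicative subsets of $k[x]\setminus\{0\}$ are Ore sets in $A$, and $B=k(x)A$. Every simple $A$-module is torsion or torsion-free.

For $\lambda\in k$, let $A_{(\lambda)}\subseteq B$ be the localization of $A$ at the polynomials not vanishing at $\lambda$. A place $p$ lies *over* $\lambda$ if $x(p)=\lambda$.

### Formal classification

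Let $\mathcal P=\bigcup_r k((s^{1/r}))$ be the algebraic closure of $K_p$. We use the following forms of the Hukuhara–Turrittin–Levelt theorem [vdPS, Chapter 3].

- **(F1)** Every nonzero $a\in\mathcal P[\theta]$ factors as $f(\theta-\xi_1)\cdots(\theta-\xi_n)$ with $f,\xi_j\in\mathcal P$.
- **(F2)** The simple $B_p$-modules are the $E_{q,\alpha}$. The isomorphism class corresponds to the Galois orbit of $q$ together with $\alpha$ modulo $\mathbb Z$.
- **(F3)** All composition factors of an indecomposable $B_p$-module of finite $K_p$-dimension are isomorphic.

We call the $\xi_j$ in a fixed factorization the *roots* of $a$, counted with multiplicity. Finite-dimensional $K_p$-spaces carry their usual topology.

### Discs

Normalize $\operatorname{ord}s=1$. For $c\in\mathcal P$ and rational $\rho\ge0$, the **disc** of radius $\rho$ about $c$ is
$$D=D(c,\rho)=\{\xi\in\mathcal P:\operatorname{ord}(\xi-c)\ge-\rho\}.$$
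Two discs at $p$ are disjoint or nested. Define
$$v_D\Big(\sum f_j(\theta-c)^j\Big)=\min_j(\operatorname{ord}f_j-j\rho).$$
This gives a ring filtration of $\mathcal P[\theta]$, because $\operatorname{ord}\theta(f)\ge\operatorname{ord}f$.

The associated graded ring is $\bigoplus_{\gamma\in\mathbb Q}s^\gamma k[z]$, where $z$ is the leading form of $s^\rho(\theta-c)$. It is commutative if $\rho>0$, and satisfies $[z,s^\gamma]=\gamma s^\gamma$ if $\rho=0$. In both cases it is a domain with commutative degree-zero part $k[z]$. Thus $v_D$ is a valuation, and there is a *reduction* homomorphism $\{v_D\ge0\}\to k[z]$.

The valuation does not depend on the choice of centre $c\in D$. If $D'\subseteq D$, then $v_{D'}\ge v_D$. For $a$ as in (F1),
$$v_D(a)=\operatorname{ord}f+\sum_j\min\{-\rho,\operatorname{ord}(c-\xi_j)\}.\tag{3}$$
The number of roots in $D$ is the $z$-degree of the leading form of $a$. It is therefore independent of the factorization.

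The group $\operatorname{Gal}(\mathcal P/K_p)$ acts on discs and on coefficients, and $v_{\sigma D}(\sigma a)=v_D(a)$. Let $K_D$ be the fixed field of the stabilizer of $D$. By averaging, $D$ has a centre in $K_D$. Let $B_D$ be the completion of $K_D[\theta]$ for $v_D$. Its value group is discrete.

The discs of radius zero are the $D(q,0)$ with $q$ as in §1. For these, $K_D=k((t))$ and $B_D$ is the ring of all series (1). The type $E_{q,\alpha}$ is bounded exactly when $v_D\ge0$ on $A$.

A **family over $\lambda$** is a finite set $\mathcal D$ of discs at places over $\lambda$ such that no conjugate of one member meets another member. Discs at different places are regarded as disjoint. Put
$$B_{\mathcal D}=\prod_{D\in\mathcal D}B_D,\qquad v_{\mathcal D}=\min_{D\in\mathcal D}v_D,\qquad v_\emptyset=\infty.$$

**Lemma 1.** *The image of $B$ is dense in $B_{\mathcal D}$.*

*Proof.* By weak approximation in $K$, applied to coefficients, we may fix one place $p$ and replace $B$ by $B_p$. Let $\mathcal C$ be the set of conjugates of the members of $\mathcal D$ at $p$. These discs are pairwise disjoint. Choose a finite Galois extension $F/K_p$ containing a centre $c_D$ of each.

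We first show, by induction on the number of disjoint discs, that $F[\theta]$ is dense in the product of its completions. For one disc this is clear. Otherwise let $\tau$ be the maximum of $-\operatorname{ord}(c_D-c_{D'})$. By the ultrametric inequality, every $D$ occurs in a pair attaining this maximum. So $\tau$ exceeds all the radii.

Fix $D_0\in\mathcal C$ and put $u=s^\tau(\theta-c_{D_0})$. There are constants $\mu_D\in k$, not all equal, with $v_D(u-\mu_D)>0$. By the Chinese remainder theorem in $k[u]$, the closure of $F[\theta]$ contains the idempotent of each subproduct $\{D:\mu_D=\mu\}$. The induction hypothesis applies to these subproducts, which proves the claim.

Now let $u_D\in K_D[\theta]$ be given for each member $D$ of $\mathcal D$ at $p$. Choose $u\in F[\theta]$ with $v_{\sigma D}(u-\sigma u_D)\ge N$ for all $\sigma$ and $D$. The average $\bar u\in B_p$ of $u$ over $\operatorname{Gal}(F/K_p)$ satisfies $v_D(\bar u-u_D)\ge N$. ∎

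## 3. The openness theorem

Call a family $\mathcal D$ over $\lambda$ **adapted** if, for some $N$,
$$\{u\in B:v_{\mathcal D}(u)\ge N\}\subseteq A_{(\lambda)}.$$
In that case let $\hat A$ be the closure of $A$ in $B_{\mathcal D}$. It contains the image of $A_{(\lambda)}$, because the inverse of a polynomial not vanishing at $\lambda$ is a limit of polynomials. By Lemma 1, $\hat A$ is an open subring and
$$B/A_{(\lambda)}\cong B_{\mathcal D}/\hat A.\tag{4}$$
Let $e_D$ be the central idempotent of the factor $B_D$. Then $A_D=e_D\hat A$ is an open, hence closed, subring of $B_D$ in which $A$ is dense.

**Proposition 2.** *For each $\lambda\in k$ and each finite set $\Phi\subset A$, there is an adapted family over $\lambda$ in which every disc $D$ either has radius zero or satisfies $v_D\ge0$ on $\Phi$.*

*Proof.* Translating $x$, we assume $\lambda=0$.

**Step 1: an adapted family exists.** Multiply $y$ by a power of $x$ so that, at each $p$ over $0$, we have $y=f_p(\theta-c_p)$ with $\rho_p=\operatorname{ord}f_p\ge0$. For $D_p=D(c_p,\rho_p)$,
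$$v_{D_p}\Big(\sum f_jy^j\Big)=\min_j\operatorname{ord}_pf_j.$$
The integral closure of $k[x]$ in $K$ is a finite $k[x]$-module, so some nonzero polynomial multiplies it into $R$. Hence $A_{(0)}$ contains every function vanishing to sufficiently high order at all $p$ over $0$. So $\{D_p\}$ is adapted.

**Step 2: a replacement principle.** Let $\mathcal D$ be adapted and let $D\in\mathcal D$. Replace $D$ by a possibly empty set $\mathcal D'$ of subdiscs, in such a way that the result is a family. Suppose that
$$e_Du\in A_D\quad\text{for all }u\in B\text{ with }v_{\mathcal D'}(u)\text{ sufficiently large}.\tag{5}$$
Then the new family is adapted.

To see this, choose $M$ with $x^Me_D\in\hat A$. Then $x^MA_D\subseteq\hat A$. Let $u$ have large value for the new family. Applying (5) to $x^{-M}u$ gives $e_Du\in\hat A$. Also $(1-e_D)u\in\hat A$, since $\hat A$ is open. So $u\in A_{(0)}$ by (4).

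Shrinking discs never lowers valuations. It therefore suffices to treat one element $a\in\Phi$ at a time. Call a disc *bad* if its radius is positive and $a$ has negative value on it. Let $D=D(c,\rho)\in\mathcal D$ be bad, and write $v=v_D$.

**Step 3: $D$ contains no root of $a$.** The leading form of $a$ is then a scalar times a negative power of $s$. So $v(1-\kappa x^ja^n)>0$ for some $\kappa\in k^\times$ and $j,n\ge1$. The geometric series shows that $x^ja^n$ is invertible in $A_D$. Hence $x^{-j}\in A_D$, and openness gives $A_D=B_D$. By Step 2 we may delete $D$.

**Step 4: $D$ contains roots of $a$.** Group these roots into classes under the relation $\operatorname{ord}(\xi-\xi')>-\rho$. Let the classes have sizes $d_1,\dots,d_l$ and representatives $c_1,\dots,c_l$. Let $\tau_i\in[0,\rho)$ be the radius of the smallest disc containing the $i$-th class. Put
$$\delta=\min\{-v(a),\,d_1(\rho-\tau_1),\dots,d_l(\rho-\tau_l)\}>0,$$
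$$D_i=D(c_i,\rho-\delta/d_i),\qquad v_i=v_{D_i}.$$
The $D_i$ are disjoint, and $D_i$ contains exactly the roots in the $i$-th class. By (3), $v_i(a)=v(a)+\delta\le0$ for every $i$.

The value of $a$ strictly increases as a disc around a root shrinks. So the $D_i$ are exactly the subdiscs of $D$ that contain a root and give $a$ the value $v(a)+\delta$. The stabilizer of $D$ therefore permutes them. Let $\mathcal D'$ be a set of orbit representatives. Replacing $D$ by $\mathcal D'$ gives a family, and $v_{\mathcal D'}=\min_iv_i$ on $B$. We now prove (5).

Choose $n\ge1$ and $j\ge0$ so that $b=x^ja^n\in A$ has $v_i(b)=0$ for all $i$. Let $F/K_D$ be a finite Galois extension containing $s^\rho$ and all the $c_i$. Put
$$z_i=s^\rho(\theta-c_i),\qquad u_{i\nu}=z_i^\nu\prod_{i'\ne i}z_{i'}^{\,nd_{i'}}\quad(0\le\nu<nd_i),$$
with the factors in any fixed order. We examine the elements $u_{i\nu}b^m$, for $m\ge0$, first at $v$ and then at the $v_i$.

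*At $v$.* The leading forms of the $z_i$ are $z-\mu_i$, with distinct $\mu_i\in k$. The leading form of $b$ is a monomial in $s$ times $\prod_i(z-\mu_i)^{nd_i}$. By partial fractions, the leading forms of the $u_{i\nu}$ are a basis of the polynomials in $z$ of degree less than $n\sum d_i$. So the leading forms of the $u_{i\nu}b^m$ are a basis of $\operatorname{gr}_vF[\theta]$ over $\operatorname{gr}F$. Since $v$ is discrete on $F[\theta]$, the finite sums
$$U=\sum f_{i\nu m}\,u_{i\nu}b^m,\qquad f_{i\nu m}\in F,$$
are $v$-dense in $F[\theta]$.

*At $v_i$.* The element $u_{i\nu}b^m$ has value $\nu\delta/d_i<n\delta$. Its leading form has degree $\nu+mnd_i$, and these degrees are distinct for distinct pairs $(\nu,m)$. For $i'\ne i$, the element $u_{i'\nu}b^m$ has value $n\delta$.

For a nonzero sum $U$, let $\gamma$ be the minimum of $\operatorname{ord}f_{i\nu m}+\nu\delta/d_i$, and let $i$ be an index at which it is attained. For $v_i$, the terms with first index $i$ have minimum value $\gamma$, and their leading forms cannot cancel. All other terms have value greater than $\gamma$. Thus $v_i(U)=\gamma$. It follows that every coefficient $f$ of $U$ satisfies
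$$\operatorname{ord}f\ge\min_iv_i(U)-n\delta.\tag{6}$$

Choose $N$ so that $A_D$ contains all elements of $B_D$ of value at least $N$. Let $u\in B$ satisfy $v_{\mathcal D'}(u)\ge N+n\delta$. Write $u=U+U'$ with $U$ as above and $v(U')\ge N+n\delta$. Since $v_i\ge v$, inequality (6) shows that all coefficients of $U$ have order at least $N$. As $v(u_{i\nu})=0$, we obtain a finite expression
$$u=\sum_mU_mb^m+U',\qquad v(U_m)\ge N,\quad v(U')\ge N.$$
Average it over $\operatorname{Gal}(F/K_D)$, which fixes $u$ and $b$ and preserves $v$. The averaged $U_m$ and $U'$ lie in $K_D[\theta]$, hence in $A_D$. This proves (5).

**Step 5: termination.** Apply Steps 3 and 4 repeatedly to bad discs. If $l\ge2$, each new disc contains fewer roots than $D$. If $l=1$, the choice of $\delta$ shows that the new disc is either not bad or is the smallest disc containing its roots. If it is still bad, the next step therefore has $l\ge2$. So the process terminates. ∎

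## 4. Discs of radius zero

**Lemma 3.** *Let $E=E_{q,\alpha}$, and let $a\in A$ have leading term $t^{-j}P(\vartheta)$ in (1), with $j>0$. Put $Z=\{n\in\mathbb Z:P(n+\alpha)=0\}$. If $U\ne E$ is an open $A$-submodule, then $Z\neq\emptyset$ and*
$$t^{\max Z+1}k[[t]]\subseteq U\subseteq t^{\min Z}k[[t]].$$
*Moreover, $E$ is then a quotient of $B_p/B_pa$.*

*Proof.* If $x$ had a pole at $p$, every open submodule would equal $E$. So $p$ lies over some $\lambda$, and $x-\lambda$ has $t$-order $e>0$.

By Lemma 1, some $u\in B$ has leading term $t$. Clearing denominators gives an element of $A$ with leading term $t^{1+eM}$ for some $M\geq0$. Since $e$ and $1+eM$ are coprime, every large power of $t$ is the leading term of an element of $A$. If $U$ contained elements of arbitrarily negative order, it would therefore contain elements of every order. Being open, it would equal $E$.

The operator $a$ sends an element of order $n\notin Z$ to one of order $n-j$. It follows that $Z\ne\emptyset$ and $U\subseteq t^{\min Z}k[[t]]$.

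For $n>\max Z$, solving term by term gives $a\,t^nk[[t]]=t^{n-j}k[[t]]$. Together with openness, this gives the other inclusion.

Finally, for $n=\max Z$ we have $at^n\in t^{n+1-j}k[[t]]=a\,t^{n+1}k[[t]]$. So $a$ kills a nonzero vector of the simple $B_p$-module $E$. ∎

Thus the proper open submodules of an unbounded type are exactly its stable lattices. If there are any, their sum $L^+$ and their intersection $L^-$ are lattices. Induction on composition length, using intersections with a submodule and images in the quotient, gives:

**(∗)** *Let $W$ be a finite direct sum of finite-length $B_p$-modules, possibly at different places, all of whose composition factors are unbounded. Then chains of open $A$-submodules of $W$ have bounded length.*

Now fix $D=D(q,0)$. Write $\mathfrak B=B_D$, and let $\Lambda\subset\mathfrak B$ be the subring of series (1) with no negative powers of $t$.

**Lemma 4.** *Let $\mathfrak A\subseteq\mathfrak B$ be a subalgebra containing $\mathfrak n=t^N\Lambda$, where $N\ge0$, and containing an element of negative value. Put $J=\mathfrak A\mathfrak n$ and $Y=\mathfrak B/J$.*

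*(a) For some $d$, the left $\mathfrak A$-module $Y$ decomposes as*
$$Y=\bigoplus_{\alpha\in k}Y_\alpha,\qquad Y_\alpha\cong\mathfrak B/\big(J+\mathfrak B(\vartheta-\alpha)^d\big).$$

*(b) For $0\ne b\in\mathfrak A$, the submodule $\{u\in\mathfrak B:ub\in\mathfrak A\}/J$ lies in a finite sum of the $Y_\alpha$.*

*Proof.* (a) The space $G=\mathfrak n\mathfrak A\mathfrak n\subseteq J$ is a $\Lambda$-bimodule and is closed under multiplication. It contains $t^{2N}\Lambda$. It also contains an element of negative value, namely $t^Na^mt^N$ with $a\in\mathfrak A$, $v_D(a)<0$ and $m$ large.

Remove the tail of this element lying in $t^{2N}\Lambda$. The finitely many remaining terms are eigenvectors of $\operatorname{ad}\vartheta$ with distinct eigenvalues, so each lies in $G$. Multiplying the leading term by a nonnegative power of $t$, we find
$$w=t^{-1}P(\vartheta)\in G,\qquad P\ne0.$$
Put $d=\deg P$ and $\Pi_j=P(\vartheta)P(\vartheta-1)\cdots P(\vartheta-j+1)$. Then $w^j=t^{-j}\Pi_j$, so
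$$t^{-j}\Lambda\,\Pi_j=\Lambda w^j\subseteq J\qquad(j\geq1).$$

Now $Y$ is an $(\mathfrak A,\Lambda)$-bimodule, and each of its elements is killed on the right by some $\Pi_j$. The roots of $\Pi_j$ have multiplicity at most $d$ and lie in
$$\Omega=\{\text{roots of }P\}+\mathbb Z_{\ge0}.$$
Let $Y_\alpha$ be the generalized $\alpha$-eigenspace of right multiplication by $\vartheta$. Then $Y=\bigoplus_{\alpha\in\Omega}Y_\alpha$. The element $(\vartheta-\alpha)^d$ kills $Y_\alpha$ and acts invertibly on the other summands. Hence $Y_\alpha\cong Y/Y(\vartheta-\alpha)^d$, proving (a).

(b) Choose $M\ge N$ with $b'=bt^M\in\Lambda$. If $ub\in\mathfrak A$, then $ub'\in J$. So it suffices to treat the kernel of right multiplication by $b'$ on $Y$.

We have $Y_\alpha t\subseteq Y_{\alpha-1}$. If $ut\in J$, then $uP(\vartheta)=utw\in J$, because $J$ is a left ideal of $\mathfrak A$ containing $w$. So right multiplication by $t$ is injective on $Y_\alpha$ whenever $P(\alpha)\ne0$.

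Each element of $Y$ is killed by $t^m\Lambda$ for large $m$, so $b'$ acts term by term. In particular, its kernel splits according to the class of $\alpha$ modulo $\mathbb Z$. Let $t^iQ(\vartheta)$ be the leading term of $b'$. Take an element of the kernel of the form
$$\eta=\eta_\alpha+\eta_{\alpha-1}+\cdots,\qquad \eta_\beta\in Y_\beta,\quad\eta_\alpha\neq0.$$
The component of $\eta b'$ in $Y_{\alpha-i}$ is $\eta_\alpha t^iQ(\vartheta)$. Its vanishing forces
$$P(\alpha)P(\alpha-1)\cdots P(\alpha-i+1)\,Q(\alpha-i)=0.$$
This leaves finitely many possible $\alpha$. For each of them, $\Omega\cap(\alpha-\mathbb Z_{\ge0})$ is finite. ∎

The $B_p$-module $\mathfrak B/\mathfrak B(\vartheta-\alpha)^d$ has $d$ composition factors, all isomorphic to $E_{q,\alpha}$, and the image of $J$ in it is open. Combining this with Lemma 3 gives the following.

**Corollary 5.** *Suppose in addition that $A\subseteq\mathfrak A$. Then each $Y_\alpha$ has a finite filtration whose factors are quotients of $E_{q,\alpha}$ by open $A$-submodules. In particular, $Y_\alpha$ has finite length over $A$. Each of its composition factors is either $E/L^+$ or a composition factor of $L^+/L^-$, for an exceptional type $E$.* ∎

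## 5. Proof of Theorem A

### Torsion-free modules

If $M$ is simple and torsion-free, then $V=k(x)\otimes_{k[x]}M$ is a simple $B$-module containing $M$.

Conversely, let $V$ be a simple $B$-module. It is finite-dimensional over $k(x)$, and every nonzero $A$-submodule spans it. So any two nonzero $A$-submodules intersect nontrivially. Hence $\operatorname{Soc}_AV$ is zero or simple, and in the second case it lies in every nonzero submodule and localizes to $V$. It remains to decide when the socle is nonzero.

Suppose some $V_p$ has a bounded composition factor $E$. By (F3), $E$ is a quotient of $V_p$, so $V$ embeds in $E$. As $E$ is bounded, $p$ lies over some $\lambda$. The $A$-submodules $V\cap t^nk[[t]]$ are nonzero, as one sees by multiplying by powers of $x-\lambda$. Their intersection is zero, so the socle is zero.

Suppose instead that no bounded factor occurs. Put
$$O_\lambda=k[[x-\lambda]],\qquad V_\lambda=k((x-\lambda))\otimes_{k(x)}V=\bigoplus_{p\text{ over }\lambda}V_p.$$
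By (∗), $V_\lambda$ has a smallest open $A$-submodule $U_\lambda$. Put
$$M=\bigcap_\lambda(V\cap U_\lambda).$$
For a nonzero submodule $N\subseteq V$, its closure $O_\lambda N$ is an open $A$-submodule of $V_\lambda$. Also $N=\bigcap_\lambda(V\cap O_\lambda N)$, since $V\cap O_\lambda N$ is the localization of $N$ at $\lambda$. Thus $M\subseteq N$, and it suffices to prove $M\ne0$.

Fix a $k(x)$-basis of $V$, with $O_\lambda$-span $L_\lambda$. For all but finitely many $\lambda$, we have $h(\lambda)\ne0$, and $\nabla=h^{-1}y$ acts as $d/dx$ plus a matrix over $O_\lambda$. For these $\lambda$, the module $L_\lambda$ has a basis killed by $\nabla$. The submodule $U_\lambda$ is closed, so it is stable under $O_\lambda$ and hence under $\nabla$. It contains some $(x-\lambda)^nL_\lambda$, and applying $\nabla^n$ shows that it contains $L_\lambda$.

At each of the finitely many remaining $\lambda$, the submodule $U_\lambda$ contains some $(x-\lambda)^nL_\lambda$. So a nonzero polynomial multiple of any basis vector lies in $M$. This proves part 1.

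### Torsion modules

Let $S$ be simple and torsion. Choose $0\ne m\in S$ and $\lambda\in k$ with $(x-\lambda)m=0$. By (2), $x-\lambda$ is locally nilpotent on $S$, so $S$ is an $A_{(\lambda)}$-module.

Given a finite set $\Phi\subset A$, take $\mathcal D$ as in Proposition 2. It is nonempty, because $x-\lambda$ is not invertible in $A_{(\lambda)}$. The annihilator of $m$ contains the open left ideal $A_{(\lambda)}(x-\lambda)$. Hence $S$ is the quotient of $\hat A$ by an open left ideal.

The kernels of the projections $\hat A\to A_D$ are ideals with zero product, so one of them kills $S$. For the corresponding $D$,
$$S\cong A_D/I,\qquad I\text{ an open left ideal of }A_D.$$
In particular, elements of $A$ with $v_D>0$ act locally nilpotently on $S$.

**Case 1: for some $\Phi$, the disc $D$ has radius zero and $v_D$ takes a negative value on $A$.** Apply Lemma 4 to $\mathfrak A=A_D$, with $\mathfrak n\subseteq I$. Then $J\subseteq I$, so $S$ is a subquotient of $Y$, and hence of some $Y_\alpha$. By Corollary 5, $S$ is $E/L^+$ or a composition factor of $L^+/L^-$, for an exceptional type $E$.

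**Case 2: otherwise.** For every finite $\Phi$, there is now a disc $D$ such that $v_D\ge0$ on $\Phi$ and elements of $A$ with $v_D>0$ act locally nilpotently on $S$. We show that $\dim S=1$.

Suppose $[a,b]m'\ne0$ for some $a,b\in A$ and $m'\in S$. Choose $c\in A$ with $c[a,b]m'=m'$, and take $\Phi=\{a,b,c\}$. Since $k[z]$ is commutative, $v_D(c[a,b])>0$. This contradicts local nilpotence. So $A/\operatorname{Ann}S$ is commutative, and hence a field.

Suppose this field is not $k$. Choose $a\in A$ whose image $\bar a$ is transcendental, and $a'\in A$ with image $\bar a^{-1}$. Take $\Phi=\{a,a'\}$. The kernel of the reduction $k\langle a,a'\rangle\to k[z]$ acts locally nilpotently, so it maps to zero in the field. Hence the image $C\subseteq k[z]$ surjects onto $k[\bar a^{\pm1}]$.

Since $C$ is a domain of Krull dimension at most one, this surjection is an isomorphism. That is impossible, because $k[z]$ has no nonconstant units. So $\dim S=1$.

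This proves part 3 and the surjectivity in part 2.

### The modules $E/L^+$

By Lemma 3, $E/L^+$ is simple. Its place lies over some $\lambda$, and $\pi=x-\lambda$ is locally nilpotent on it. It is clearly infinite-dimensional.

To recover $E$ from $E/L^+$, use the $k[[\pi]]$-linear bijection
$$E\longrightarrow\varprojlim\big(E/L^+\xleftarrow{\ \pi\ }E/L^+\xleftarrow{\ \pi\ }\cdots\big),\qquad \eta\mapsto(\eta_n)=(\pi^{-n}\eta+L^+).$$
If $a\in A$ has order $d$, then $\pi^{-n}a\pi^{n+d}\in A$ by (2), and
$$(a\eta)_n=(\pi^{-n}a\pi^{n+d})\,\eta_{n+d}.$$
An $A$-isomorphism $E/L^+\cong E'/L'^+$ therefore lifts to a bijection $E\to E'$ that is linear over both $A$ and $k[[\pi]]$. This bijection is then linear over
$$k((\pi))\otimes_{k(x)}B=\prod_{p\text{ over }\lambda}B_p.$$
So $E$ and $E'$ are the same formal type. This completes part 2.

### Finitely generated algebras

In Case 2, take $\Phi=\{a_1,\dots,a_m\}$. Then $v_D\ge0$ on $A$, where $D=D(c,\rho)$. The character $\chi$ of $S$ factors through the reduction $C\subseteq k[z]$ of $A$. Either $C=k$ or $k[z]$ is integral over $C$. In both cases $\chi$ is evaluation at some $z=\mu$.

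If $\rho=0$, this says that $\chi=\chi_{q,\alpha}$ for suitable $q$ and $\alpha$. If $\rho>0$, put $D'=D(c+\mu s^{-\rho},0)\subset D$. Then
$$v_{D'}\big(s^\rho(\theta-c)-\mu\big)=\rho>0,$$
so $v_{D'}(a-\chi(a))>0$ for all $a\in A$. Writing $D'=D(q,0)$, we get $\chi=\chi_{q,\alpha}$ for every $\alpha$.

If $E$ is exceptional at $p$, some $a_i$ has a negative power of $t$ in (1). By Lemma 3, $E$ is a quotient of $B_p/B_pa_i$. So there are finitely many exceptional types at each place.

At all but finitely many places, $x-x(p)$ is a uniformizer, $h$ is a unit and $g$ is regular. At such a place, (3) gives $v_D(y)\le-1$ for every disc $D$. By Lemma 3, the only possible exceptional type there is $B_p/B_py$. This is the module $K_p$ with its natural action. Its only possible stable lattice is $k[[s]]$, since a stable lattice has the form $s^nk[[s]]$ and is preserved by $\partial$.

Hence $L^+=L^-$ for all but finitely many exceptional types. Part 3 now gives the last assertion of part 4. ∎

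## 6. Proofs of Theorems B and C

### Proof of Theorem B

The anti-automorphism of $B$ that fixes $K$ and sends $\partial$ to $-\partial$ preserves admissibility. So it suffices to treat left ideals.

Let $I\ne0$ be a left ideal of $A$. Since $B$ is a principal left ideal domain and $BI=k(x)I$, we have $BI=Bb$ for some $0\neq b\in I$. Then $Ab\subseteq I\subseteq A\cap Bb$. It suffices to show that
$$T=(A\cap Bb)/Ab\cong\ker\big(B/A\xrightarrow{\ \cdot b\ }B/A\big)$$
is a noetherian left $A$-module.

By (2), $T$ is the direct sum of its $(x-\lambda)$-primary submodules $T_\lambda$. The submodule $T_\lambda$ is isomorphic to the kernel of right multiplication by $b$ on $B/A_{(\lambda)}$.

Let $\mathcal O\subset K$ be the ring of functions regular at all places over $\lambda$. Since $A$ is finitely generated, the following hold for all but finitely many $\lambda$:

- $\partial\mathcal O\subseteq\mathcal O$ and $A\subseteq\mathcal O[\partial]$;
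- $\mathcal O\subseteq A_{(\lambda)}$, by the argument in Step 1 of Proposition 2;
- the leading coefficients of $y$ and $b$ are units of $\mathcal O$.

For these $\lambda$ we have $A_{(\lambda)}=\mathcal O[\partial]$. Comparing leading coefficients shows that $ub\in\mathcal O[\partial]$ implies $u\in\mathcal O[\partial]$. So $T_\lambda=0$.

It remains to show that each $T_\lambda$ is noetherian. Apply Proposition 2 with $\Phi$ a generating set of $A$. Choose an integer $N\geq0$ such that $\hat A$ contains $\mathfrak n_D=\{u\in B_D:v_D(u)\ge N\}$ for every $D\in\mathcal D$. Put
$$J_D=A_D\mathfrak n_D\subseteq\hat A,\qquad M_D=\{u\in B_D:ub\in A_D\}.$$
By (4), $T_\lambda$ is a subquotient of $\bigoplus_DM_D/J_D$. We treat each summand.

**Suppose $v_D$ takes a negative value on $A$.** Then $D$ has radius zero. By Lemma 4(b) and Corollary 5, $M_D/J_D$ has finite length.

**Suppose $v_D\ge0$ on $A$.** We claim that the reduction $C\subseteq k[z]$ of $A$ is not $k$.

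If it were, then after subtracting scalars $A$ would be generated by finitely many elements of positive value. By density, $A_D/\{v_D\ge N+1\}$ would be finite-dimensional. Choose a centre $c\in K_D$ of $D$, and integers $m_j$ such that $s^{m_j}(\theta-c)^j$ has value in $[N,N+1)$. These elements, for $j\ge0$, lie in $A_D$ and are linearly independent in that quotient. This contradiction proves the claim.

Thus $k[z]$ is finite over a polynomial subring of $C$, so it is a noetherian $A$-module. Now $M_D/J_D$ is a subquotient of
$$\{u\in B_D:v_D(u)\ge-v_D(b)\}\big/\mathfrak n_D.$$
The valuation filtration on this module has finitely many steps. Each factor embeds, as a left $A$-module, in some $k[z]s^\gamma\cong k[z]$. So $M_D/J_D$ is noetherian. ∎

### Proof of Theorem C

Let $\Delta$ be the derivation. By [BS, Lemma 3.2], under the stated hypotheses the kernel of $\Delta$ on the quotient division ring of $A$ is a field of transcendence degree one over $k$. The rest of the argument is a slight variation of the embedding in [BS].

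Put $R=\ker(\Delta|_A)$ and $K=\operatorname{Frac}R$. Choose $y\in A$ with $0\ne\Delta(y)\in R$. For $f\in R$ we have $\Delta([y,f])=[\Delta(y),f]=0$. So $\mu=[y,-]$ is a derivation of $R$, and it extends to $K$. Applying $\Delta$ repeatedly shows that the powers of $y$ are left linearly independent over $K$.

If $a\in A$ and $\Delta^{n+1}(a)=0$, then $\Delta^n$ kills
$$n!\,\Delta(y)^na-\Delta^n(a)y^n\in A.$$
By induction on $n$, we get $A\subseteq K[y;\mu]$. Since $A$ is noncommutative, $\mu(x)\neq0$ for some $x\in R$. So $K$ has transcendence degree one and $\mu=\mu(x)\,d/dx$.

Let $K_0$ be the subfield generated over $k$ by $x$, $\mu(x)$ and the coefficients of a finite generating set of $A$. It is finite over $k(x)$, hence $\mu$-stable. So $A\subseteq K_0[y;\mu]$, which forces $K=K_0$. Therefore $A$ is admissible, and Theorems A and B apply. ∎

## 7. Consequences and examples

The first corollary extends the description of the primitive ideals of $A_h$ in [BLO].

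**Corollary 6.** *Every infinite-dimensional simple module over an admissible algebra is faithful. The primitive ideals are $0$ and the maximal ideals of finite codimension.*

*Proof.* By taking commutators with $x$, we see that every nonzero ideal meets $R\setminus\{0\}$. It therefore contains a nonzero polynomial in $x$. Such a polynomial acts injectively on torsion-free modules and surjectively on each $E/L^+$. So these modules are faithful.

It remains to show that one of them exists. Bounded types satisfy $v_{D(q,0)}(y)\ge0$. By (3), they occur at only finitely many places, and the pole orders of their $q$ are bounded. If $f\in K$ has poles of sufficiently high order at these places, Theorem A(1) applies to $B/B(\partial-f)$. ∎

**Corollary 7.** *Let $k_0$ be any field of characteristic zero, with algebraic closure $k$. Let $A^\circ\subseteq k_0(x)[\partial]$ be a finitely generated noncommutative subalgebra containing $x$. Then the simple $A^\circ$-modules correspond bijectively to the $\operatorname{Gal}(k/k_0)$-orbits of simple modules over the admissible algebra $A=k\otimes_{k_0}A^\circ$.*

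*Proof.* Let $T=A/I$ be simple. By Theorem B, $I$ is finitely generated, so it has finitely many Galois conjugates. Their intersection descends to a left ideal $I^\circ$ of $A^\circ$.

The module $k\otimes(A^\circ/I^\circ)$ is a finite direct sum of conjugates of $T$. The same holds for $k\otimes S$, where $S$ is a simple quotient of $A^\circ/I^\circ$. By Galois invariance, every conjugate occurs in $k\otimes S$. So $T$ and its conjugates restrict to sums of copies of $S$.

Any simple $A$-module with such a restriction is a quotient of $k\otimes S$, hence a conjugate of $T$. Finally, every simple $A^\circ$-module $S$ arises in this way, since the cyclic module $k\otimes S$ has a simple quotient. ∎

### The algebras $A_h$

Let $\lambda$ have multiplicity $m\ge0$ as a root of $h$. Let $\sigma=\max(0,-\operatorname{ord}q)$ be the slope of a type at $\lambda$. By (3),
$$v_{D(q,0)}(h\partial)=m-1-\sigma.$$
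So the bounded types are those with $\sigma\le m-1$. The exceptional types are the natural modules $k((x-\lambda))$ with $h(\lambda)\ne0$, and these have $L^+=L^-$.

Theorem A thus recovers the torsion classification and the Lie theorem of [BLO]. The torsion-free simple modules correspond to the simple $B$-modules all of whose slopes exceed $m-1$ at each root of $h$ of multiplicity $m$.

### An example where Lie's theorem fails

Let $\theta=x\partial$ and $Q_j=x(\theta-j/2)^2-1$. For an integer $d\ge3$, put
$$a=\theta^3Q_1Q_d,\qquad A=k\langle x,a\rangle\subset k\langle x,\theta\rangle\subset A_1.$$
At $x=0$, take $t=x^{1/2}$ and $E=E_{t^{-1},1/2}$. Then $\theta t^n=t^{n-1}+(n/2+1/4)t^n$. It follows that
$$Q_jt^n=(n-j)t^{n+1}+\cdots,\qquad at^n=n(n-d)t^{n-1}+\cdots.$$
So $E$ is exceptional, with $L^+=k[[t]]$ and $L^-=t^dk[[t]]$.

The quotient $L^+/L^-$ is simple. Indeed, a nonzero submodule meets $\ker x=\langle t^{d-2},t^{d-1}\rangle$ nontrivially. In the quotient,
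$$[a,x]t^{d-2}=2(d-2)t^{d-1},\qquad [a,x]t^{d-1}=0.$$
So the submodule contains $t^{d-1}$. Applying $a$ repeatedly then produces elements of all orders $d-2,\dots,0$.

As a polynomial in $\theta$, the operator $a$ has leading coefficient $x^2$. It has three roots in $D(0,0)$ and two in each of $D(\pm t^{-1},0)$. By (3), the bounded types at $0$ are exactly those with $q=0$. By Lemma 3, $E$ is the only exceptional type at $0$. At $\lambda\ne0$ we have $A_{(\lambda)}=k[x]_{(x-\lambda)}[\partial]$.

The complete list of simple $A$-modules is therefore:

- the characters $(x,a)\mapsto(0,\mu)$, for $\mu\in k$;
- one module of dimension $d$, namely $k[[t]]/t^dk[[t]]$;
- the module $k((t))/k[[t]]$, and the modules $k((x-\lambda))/k[[x-\lambda]]$ for $\lambda\ne0$;
- the socles of the simple $k(x)[\partial]$-modules all of whose slopes at $0$ are positive.

## References

[Ba1] V. V. Bavula, Generalized Weyl algebras and their representations, *St. Petersburg Math. J.* 4 (1993), 71–92.

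[Ba2] V. V. Bavula, The simple modules of the Ore extensions with coefficients from a Dedekind ring, *Comm. Algebra* 27 (1999).

[Ba3] V. V. Bavula, Classification of simple modules of the Ore extension $K[X][Y;f\frac{d}{dX}]$, *Math. Comput. Sci.* 14 (2020), 317–325.

[BvO1] V. Bavula and F. van Oystaeyen, The simple modules of certain generalized crossed products, *J. Algebra* 194 (1997).

[BvO2] V. Bavula and F. van Oystaeyen, Simple holonomic modules over rings of differential operators with regular coefficients of Krull dimension 2, *Trans. Amer. Math. Soc.* 353 (2001), 2193–2214.

[BS] J. P. Bell and A. Smoktunowicz, Rings of differential operators on curves, arXiv:1101.1123.

[BLO] G. Benkart, S. A. Lopes and M. Ondrus, A parametric family of subalgebras of the Weyl algebra II. Irreducible modules, *Contemp. Math.* 602 (2013).

[Bl] R. E. Block, The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra, *Adv. Math.* 39 (1981), 69–110.

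[GKM] D. Grantcharov, L. Křižka and V. Mazorchuk, Simple $\mathfrak{sl}_2$-modules that are torsion free $U(\mathfrak h)$-modules of rank 1, arXiv:2603.04303.

[SS] S. P. Smith and J. T. Stafford, Differential operators on an affine curve, *Proc. London Math. Soc.* 56 (1988), 229–259.

[vdPS] M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Grundlehren 328, Springer, 2003.

[vH] M. van Hoeij, Formal solutions and factorization of differential operators with power series coefficients, *J. Symbolic Comput.* 24 (1997), 1–30.

[Vu] L. Vukšić, Valuations and orderings on the real Weyl algebra, arXiv:2205.06527.
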